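# Sample-driven optimal stopping: The explicit solution and the exact rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sample-driven optimal stopping, a decision maker sees each of $N$ items in advance with probability $p$. She then scans the others in random order and, using only relative ranks, stops at one of them. Correa, Cristi, Epstein and Soto expressed the best competitive ratio $\alpha(p)$ against adversarial values as a max-min problem with infinitely many variables. They solved it for $p\le 1/e$, bounded it numerically beyond that point, and proved $p\alpha^*\le\alpha(p)\le\alpha^*$, where $\alpha^*\approx0.745$ is the i.i.d. prophet constant.

We solve the problem for all remaining $p$. Optimal thresholds are given by an explicit recursion, and $\alpha(p)$ is the unique solution of one scalar equation. The rule selects every item with probability at least $\alpha(p)$ times the probability that the prophet selects it. For $p\ge1/2$ all these inequalities are equalities in the limit. For $p<1/2$ the rule has finitely many thresholds, and there is a hardest instance with finitely many positive values. We deduce that $\alpha(p)=\alpha^*-\kappa(1-p)+O((1-p)^2)$ for an explicit constant $\kappa\approx0.062$.

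## 1. Introduction

The secretary problem and the i.i.d. prophet inequality describe two extremes of what a decision maker (DM) may know. With no information about the values, she can secure a fraction $1/e$ of the maximum. If the values are independent draws from a known distribution, the best fraction is the constant $\alpha^*\approx 0.745$ of Hill and Kertz [HK82, K86, CFHOV17].

Samples interpolate between these extremes. Correa, Dütting, Fischer and Schewior [CDFS19] studied $n$ draws from an unknown distribution, preceded by further samples. Rubinstein, Wang and Weinberg [RWW20] showed that linearly many samples suffice to approach $\alpha^*$, and Cristi and Ziliotto [CZ24] extended this phenomenon to non-identical distributions. Kaplan, Naori and Raz [KNR20] replaced the distribution by an adversarial list, a random part of which is revealed. With as many samples as online values, the i.i.d. guarantee rose from $1-1/e$ [CDFS19, KNR20] to about $0.649$ [CDFSZ21].

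The closest work to ours is that of Correa, Cristi, Epstein and Soto [CCES24], who introduced the $p$-sample-driven optimal stopping problem ($p$-DOS). They proved that time thresholds are optimal among rank-based algorithms, extending a result of Mucci [M73]. This makes the optimal ratio $\alpha(p)$ a supremum, over infinite sequences of thresholds, of an infimum of infinitely many functions that are not jointly concave. They obtained $\alpha(p)=1/(e(1-p))$ for $p\le1/e$. For larger $p$ they computed brackets, such as $0.671\le\alpha(0.5)\le0.672$ and $0.730\le\alpha(0.9)\le0.744$. They also built a feasible solution showing $\alpha(p)\ge p\alpha^*$. For $p>1/e$, their work does not identify the optimal thresholds, the binding constraints, or the hardest instances.

### Our results and overview of the paper

Our main result, Theorem 4, solves the max-min problem for every $p\in(1/e,1)$. Given a candidate ratio $a$, we generate thresholds by a recursion that starts with $t_1=p$ and $t_2=p+a(1-p)^2/p$. Exactly one value of $a$ makes the construction finish at time $1$, and this value is $\alpha(p)$.

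The resulting guarantee holds rank by rank: the $j$-th best item is selected with probability at least
$$\alpha(p)(1-p)p^{j-1}.$$
The competitive ratio only requires the partial sums of these inequalities, so the stronger requirement comes at no cost. The solution changes form at $p=1/2$, where the number of thresholds becomes infinite.

Section 2 fixes notation. Section 3 studies an inverse problem with known values: given thresholds, we look for decreasing values that make them optimal. Such values exist when the thresholds are spaced regularly, and they serve as our certificate of optimality. Section 4 presents the recursion and proves the main theorem.

Section 4 also gives two further results. First, $\alpha^*-\alpha(p)$ is asymptotic to $\kappa(1-p)$ with $\kappa\approx0.062$ (Theorem 8). This coefficient is about twelve times smaller than the one in the bound $\alpha(p)\ge p\alpha^*$. Second, when the sample has a fixed size and $n$ items arrive online, the ratio is at least $(1-1/n)\alpha(p)$ (Theorem 9). The loss in [CCES24] was $O(\log^2N/((1-p)^2\sqrt N))$. Technical proofs are in the appendices.

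Several ingredients come from earlier work. The feasible solution in [CCES24] equalizes lower bounds on the selection probabilities, whereas we equalize the probabilities themselves. The continuous-time description of ranks and the optimality equation go back to Mucci [M73] and Gianini and Samuels [GS76]; see also Gnedin [G07]. Our recursion removes mass from the lowest state of a birth process, much as in models of branching with selection [DFPS19].

All our upper bounds concern rank-based algorithms, as in the definition of $p$-DOS. We do not settle whether the factor $1-1/n$ can be removed. We also leave open whether $\alpha(p)$ is attainable on all matroids, as is now known for $p=0$ [H26].

## 2. Preliminaries

### 2.1. $p$-DOS with adversarial values

Throughout, $\varepsilon=1-p$. There are $N$ items with values $Y_1\ge\dots\ge Y_N\ge0$ and independent uniform arrival times in $[0,1]$. Items arriving before time $p$ form the sample and cannot be selected. The others form the online set. The DM observes relative ranks only and selects at most one item, upon its arrival.

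The benchmark is the best online item, which is item $j$ with probability $\varepsilon p^{j-1}$. We write $\alpha(p)$ for the best ratio of expected rewards that can be guaranteed for all $N$ and $Y$.

### 2.2. Threshold rules

A *rule* is a sequence $p\le t_1\le t_2\le\dots\le1$. It selects the first item whose relative rank, at its arrival time $t$, is at most $L(t)=\#\{i:t_i\le t\}$. Its *length* is $m=\#\{i:t_i<1\}$, possibly infinite. Put
$$I_i=[t_i,t_{i+1}],\qquad \delta_i=t_{i+1}-t_i,\qquad T_i=t_1\cdots t_i,\qquad r(t)=T_i/t^i\quad(t\in I_i).$$
We set $r=1$ before $t_1$ and $r=0$ after $\sup_i t_i$. As $N\to\infty$, the probability of reaching time $t$ tends to $r(t)$. Note that $r'=-Lr/t$. Define
$$\pi_\ell(t)=\int_{t_1}^t r(s)\,\mathbb P\big(\mathrm{Bin}(\ell-1,s/t)<L(s)\big)\,ds,\qquad P_j=\pi_j(1),\qquad F_k=\sum_{j\le k}P_j. \tag{1}$$
Thus $\pi_\ell(t)/t$ is the limit probability of holding, at time $t$, the $\ell$-th best item seen so far.

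We use the following results of [CCES24].

- **(F1)** As $N\to\infty$, a rule selects item $j$ with probability tending to $P_j$. For known, finitely supported $Y$, the limit of the optimal reward is the supremum of $\sum_jY_jP_j$ over rules.
- **(F2)** $\alpha(p)=\sup_{\text{rules}}\inf_{k\ge1}F_k/(1-p^k)$.
- **(F3)** The function $\alpha$ is non-decreasing, and $\alpha(p)\le\alpha^*<3/4$. Here $\alpha^*$ solves $\int_0^1(1/\alpha^*-1+y-y\ln y)^{-1}dy=1$.

Appending a worst item changes no other relative rank, so it can only prevent the selection of item $j$. Hence $P_j$ is a lower bound on the selection probability for every $N\ge j$.

The rank of a fixed item evolves as a *Yule process* $Z$, which jumps from $\ell$ to $\ell+1$ at rate $\ell/t$. Given $Z_s=\ell$, the variable $Z_t$ is the number of trials needed for $\ell$ successes of probability $s/t$. Its mean is $\ell t/s$.

### 2.3. Dependent sampling

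In this variant $pN$ is an integer, and the sample is a uniformly random set of exactly $pN$ items. We denote the optimal ratio by $\alpha_{N,p}$.

## 3. Known values

This section gives conditions under which a prescribed rule is optimal for some instance. Let
$$z_i=\frac{i(1-t_i)}{t_i},\qquad h_i=\frac{i\,\delta_i}{t_i}.$$
Consider a rule of length $m\ge2$ whose thresholds below $1$ are distinct. We call it *regular* if $t_1\ge1/e$, $t_2\ge1/2$, $r(1)\ge1/4$, $h_2\le0.27$, and
$$h_i\le0.27,\qquad z_i\le0.79,\qquad (z_i+1.6h_i)\,\delta_i\le\delta_{i-1}\qquad(3\le i\le m). \tag{2}$$

**Theorem 1.** *For every regular rule of finite length $m$, there are values $Y_1\ge\dots\ge Y_m>0=Y_{m+1}=\cdots$ for which it maximizes $\sum_jY_jP_j$ among all rules starting at time $t_1$ or later.*

### 3.1. The candidate values

For finitely supported $Y$, let $\mu_k=Y_k-Y_{k+1}$ and
$$A_\ell(t)=\mathbb E(Y_{Z_1}\mid Z_t=\ell)=\sum_{j\ge\ell}Y_j\binom{j-1}{\ell-1}t^\ell(1-t)^{j-\ell}=\sum_k\mu_k\,\mathbb P(\mathrm{Bin}(k,t)\ge\ell).$$
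By (1), the reward of a rule is $\int (r/t)\sum_{\ell\le L}A_\ell\,dt$. Its continuation value $V$ satisfies $V(1)=0$ and
$$G:=-V'=\frac1t\sum_{\ell\le L(t)}(A_\ell-V). \tag{3}$$

Given a regular rule, we choose $Y$, supported on $\{1,\dots,m\}$, so that
$$\sum_jY_j=\frac1{r(1)},\qquad A_i(t_i)=V(t_i)\quad(2\le i\le m). \tag{4}$$
This system is triangular. Since $\sum_\ell A_\ell=t\sum_jY_j$, the restriction of $V$ to $[t_i,1]$ depends only on the prescribed sum and on $Y_{i+1},\dots,Y_m$. The $i$-th equation therefore determines $Y_i$, and the sum finally determines $Y_1$. The difficulty is to show that these values are decreasing.

**Lemma 2.** *The solution of (4) has $\mu_k\ge0$ for all $k$, and $\mu_m>0$. On $I_i$, for $2\le i\le m$, we have $G>0$ and $A_i\ge V\ge A_{i+1}$.*

The first interval needs a separate fact.

**Lemma 3.** *A rule of finite length with $1/e<t_1<1$ has $F_k<1-(1-t_1)^k$ for every $k\ge1$.*

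### 3.2. Optimality

*Proof of Theorem 1.* Suppose that $G(s)=0$ for some $s\in(t_1,t_2)$. Then the rule $(s,t_2,t_3,\dots)$ earns
$$V(s)=A_1(s)=\sum_k\mu_k\big(1-(1-s)^k\big),$$
contradicting Lemma 3. Since $G(t_2)>0$, it follows that $G\ge0$ on $I_1$, that is, $A_1\ge V$ there. Also $V\ge A_2$ on $I_1$, because $V$ is non-increasing, $A_2$ is non-decreasing, and they agree at $t_2$.

The numbers $A_\ell$ are non-increasing in $\ell$. With Lemma 2, equation (3) therefore becomes $tG=\sum_\ell(A_\ell-V)^+$ on $[t_1,1]$. For any other rule, with functions $\hat r$ and $\hat L$,
$$-(\hat rV)'=\frac{\hat r}t\Big(\hat LV+\sum_\ell(A_\ell-V)^+\Big)\ge\frac{\hat r}t\sum_{\ell\le\hat L}A_\ell .$$
Integrating and using $V\ge0$ shows that its reward is at most $V(t_1)$. ∎

## 4. Adversarial values

### 4.1. The recursion

Fix $p\in(1/e,1)$ and a candidate ratio $a\in[1/4,\bar a]$, where $\bar a=p\ln(1/p)/\varepsilon<1$. For a rule with $t_1=p$, let
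$$v_\ell(t)=a\varepsilon(1-\varepsilon/t)^{\ell-1}-\pi_\ell(t),\qquad U(t)=v_1(t)=a\varepsilon-\int_p^tr(s)\,ds .$$
Our goal is $v_j(1)\le0$ for every $j$.

Put $c_\ell=v_\ell-v_{\ell+1}$ and $C_\ell=t^\ell c_\ell$. While $L(t)$ is finite, $v_\ell(t)$ tends to zero geometrically in $\ell$, so $U=\sum_\ell c_\ell$. From (1),
$$C_\ell(t)=a\varepsilon^2(t-\varepsilon)^{\ell-1}-\sum_{j\le\ell}\binom{\ell-1}{j-1}T_j\int_{I_j\cap[p,t]}(t-s)^{\ell-j}ds, \tag{5}$$
and therefore
$$C_\ell'=(\ell-1)C_{\ell-1}-T_\ell\,\mathbf 1\{L(t)=\ell\}. \tag{6}$$
In words, $c$ is a signed mass that moves as the Yule process and is removed from state $L(t)$ at rate $r(t)$.

We empty the states in increasing order. As long as $t_i<1$ and $U(t_i)>0$, set $t_{i+1}=\min\{1,\,t_i+C_i(t_i)/T_i\}$. Explicitly, $t_1=p$ and
$$t_{i+1}=\min\left\{1,\ t_i+\frac1{T_i}\left[a\varepsilon^2(t_i-\varepsilon)^{i-1}-\sum_{j<i}\binom{i-1}{j-1}T_j\int_{t_j}^{t_{j+1}}(t_i-s)^{i-j}ds\right]\right\}. \tag{7}$$
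Lemma 5 below shows that each step is positive. If some threshold equals $1$, all later ones are set to $1$.

By (6), on $I_i$ we have $C_\ell=0$ for $\ell<i$, while $C_i$ is non-negative and has slope $-T_i$. Hence
$$v_1=\dots=v_i=U\quad\text{on }I_i,\qquad U(t_i)\le a\varepsilon(1-\varepsilon/t_i)^{i-1}. \tag{8}$$
Also $t_2\ge\varepsilon$, since $p+a\varepsilon^2/p\ge2\varepsilon\sqrt a$. If the recursion never stops, (8) gives $U(t_i)\to0$.

Let $\tau(a)$ be the time at which $U$ reaches $0$, with $\tau(a)=\infty$ if $U(1)>0$. Thus $\tau(a)=1$ means that the thresholds reach or tend to $1$ and that $\int_p^1r=a\varepsilon$.

**Theorem 4.** *Let $1/e<p<1$. The equation $\tau(a)=1$ has exactly one solution in $[1/4,\bar a]$, and it is $a=\alpha(p)$. The corresponding rule (7) is optimal, and*
$$P_j\ge\alpha(p)(1-p)p^{j-1}\qquad\text{for all }j\ge1. \tag{9}$$

1. *If $p\ge1/2$, the rule has infinite length, and (9) is an equality for every $j$.*
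2. *If $p<1/2$, its length $m$ is finite and satisfies $m\,(p/(1-p))^{m-1}>1$. Equality holds in (9) for $j\le m$. There is an instance with exactly $m$ positive values on which no algorithm beats $\alpha(p)$ as $N\to\infty$.*

For example, $p=1/2$ and $a\approx0.671$ give $t_2\approx0.836$, $t_3\approx0.903$ and $t_4\approx0.941$. These agree with the values found by numerical optimization in [CCES24].

### 4.2. Structure of the solution

The first two lemmas hold for every $a\in[1/4,\bar a]$.

**Lemma 5.** *Let $i\ge2$, $t_i<1$ and $U(t_i)>0$. Then $C_i(t_i)>0$. For each $t\in I_i$ there is $k\in\{i,i+1,\dots,\infty\}$ such that:*

1. *$C_\ell>0$ for $i<\ell\le k$; if $k$ is finite, then $C_{k+1}\le0$ and $C_\ell<0$ for $\ell>k+1$.*
2. *$C_\ell^2\ge C_{\ell-1}C_{\ell+1}$ for $i<\ell\le k$.*
3. *If $p\ge1/2$, then $k=\infty$ and $c_{\ell+1}\ge(1-\varepsilon/t)c_\ell$ for all $\ell\ge i$.*

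**Lemma 6.** *Let $t\in I_i$, with $i\ge2$ and $U(t)>0$. Then*
$$r(t)\ge\begin{cases}1-a+(i-1+t/\varepsilon)\,U(t)/t&\text{if }p\ge1/2,\\[2pt] 0.3+i\,U(t)/t&\text{if }p<1/2.\end{cases}$$

**Lemma 7.** *If $\tau(a)=1$ and $a\le3/4$, then the rule (7) is regular.*

We also record a consequence of (5). Let $t\ge t_2$ with $t_2<1$, so that $p\delta_1=a\varepsilon^2$. Keep only the term $j=1$. The average of $(t-s)^{\ell-1}$ over $I_1$ is at least its average over $[p,t]$, so
$$C_\ell(t)\le a\varepsilon^2\left[(t-\varepsilon)^{\ell-1}-\frac{(t-p)^{\ell-1}}\ell\right]. \tag{10}$$

*Proof of Theorem 4.* We prove existence, then the guarantee, and finally optimality.

*Existence.* While $U>0$, we have $r\ge\min\{0.3,1-a\}$. This follows from Lemma 6, and from $r\ge p$ on $I_1$. In particular $\tau(1/4)<1$. On the other hand, $r(t)\le p/t$ gives $\tau(\bar a)\ge1$.

Before any time $t$ with $U(t)>0$ there are only finitely many thresholds. They depend continuously on $a$, and $|U'|\le1$, so $U(t)$ is continuous at that value of $a$. Hence $\{a:\tau(a)=\infty\}$ is relatively open.

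The set $\{a:\tau(a)<1\}$ is also relatively open. Indeed, let $r_0=\min\{0.3,1-\bar a\}$ and choose $t<\tau(a)$ with $0<U(t)<r_0(1-t)$. These inequalities persist for nearby $a$, and they force $U$ to vanish before time $1$. The two open sets are disjoint, and the second contains $1/4$ but not $\bar a$. By connectedness, some $a$ has $\tau(a)=1$.

*Guarantee.* Fix any such $a$. Its rule has length at least $2$. Otherwise $a=\bar a$, and then $t_2=p+\varepsilon\ln(1/p)<1$, a contradiction.

If $p\ge1/2$, Lemma 5(3) shows that $U>0$ at the end of each interval. So the length is infinite and $t_i\uparrow1$. By (8), $v_j(1)=U(1)=0$ for all $j$.

If $p<1/2$, then $C_i(t_i)>0$ and (10) imply $i(p/\varepsilon)^{i-1}>1$, because $(t-\varepsilon)/(t-p)\le p/\varepsilon$. So the length $m$ is finite and obeys the stated bound. By (8), $v_j(1)=0$ for $j\le m$. By Lemma 5, the sequence $c_\ell(1)$ is first non-negative and then non-positive. Its sum is zero, so all its tails $v_j(1)$ are non-positive.

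In both cases $P_j\ge a\varepsilon p^{j-1}$ for all $j$. By (F2) and (F3), $a\le\alpha(p)<3/4$. Lemma 7 now shows that the rule is regular.

*Optimality.* If $m$ is finite, take $Y$ from Theorem 1. The optimal reward on $Y$ is $\sum_{j\le m}Y_jP_j=a\sum_jY_j\varepsilon p^{j-1}$. Hence $\alpha(p)\le a$, and $Y$ is the claimed instance.

If $m$ is infinite, fix $M\ge2$ and let $T=t_{M+1}$ and $p'=p/T$. The rule with thresholds $\min\{1,t_i/T\}$ is regular and has length $M$. Indeed, rescaling preserves $h_i$ and the ratios of the $\delta_i$, decreases $z_i$, and replaces $r(1)$ by $r(T)$.

This rule has selection probabilities $\pi_j(T)/T$. Since $v_j(T)\ge0$, their partial sums are at most
$$a\big(1-(1-\varepsilon/T)^k\big)\le\frac{a\varepsilon}{T-p}\,(1-p'^k).$$
The inequality uses $\varepsilon/T\ge1-p'$ and the concavity of $x\mapsto1-(1-x)^k$. Theorem 1 and (F3) give
$$\alpha(p)\le\alpha(p')\le \frac{a\varepsilon}{T-p}.$$
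Letting $M\to\infty$ yields $\alpha(p)\le a$. Thus every solution of $\tau(a)=1$ equals $\alpha(p)$, which also proves uniqueness. ∎

### 4.3. Limit as $p$ goes to $1$

For $\theta\in(0,1]$, let $\hat\alpha(\theta)$ be the unique $a\in(0,1)$ with
$$\int_0^1\frac{dy}{1/a-1+y-\theta y\ln y}=1. \tag{11}$$
Thus $\hat\alpha(1)=\alpha^*$. With $g(y)=1/\alpha^*-1+y-y\ln y$, define
$$\kappa=\frac{(\alpha^*)^2}2\cdot\frac{\int_0^1y\ln(1/y)\,g(y)^{-2}\,dy}{\int_0^1g(y)^{-2}\,dy}.$$
Numerical integration gives $\kappa\approx0.062$.

**Theorem 8.** *For $1/2\le p<1$ we have $\alpha(p)\le\hat\alpha\big((1-p)/\ln(1/p)\big)$. As $p\to1$,*
$$\alpha(p)=\alpha^*-\kappa(1-p)+O\big((1-p)^2\big).$$

Consequently, as $\eta\to0$, a ratio of $\alpha^*-\eta$ in $p$-DOS requires exactly $(\kappa+o(1))/\eta$ samples per online item.

### 4.4. Connection between the sampling models

The guarantee transfers to a sample of fixed size, with a loss that depends only on the size of the online set.

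**Theorem 9.** *If $0<p<1$ and $n=(1-p)N$ is an integer, then $\alpha_{N,p}\ge(1-1/n)\,\alpha(p)$.*

By conditioning on the multiset of values, the same guarantee holds for $n$ i.i.d. draws from an unknown distribution preceded by $N-n$ samples.

## Appendix A. Proofs of Section 3

### A.1. Proof of Lemma 2

**Identities.** Let
$$\varphi_\ell=\frac{A_\ell-A_{\ell+1}}{t^\ell}=\sum_{k\ge\ell}\mu_k\binom k\ell(1-t)^{k-\ell}.$$
Then $A_\ell'=\ell(A_\ell-A_{\ell+1})/t$, $\varphi_\ell'=-(\ell+1)\varphi_{\ell+1}$ and $\varphi_\ell(1)=\mu_\ell$.

Put $H=rG$ and $H_i=H(t_i)$. By (4), $H$ is continuous and $H(1)=1$. On $I_i$, for $i\ge2$, let $B_i=A_i-V$ and $D_i=V-A_{i+1}$. Then $B_i(t_i)=0$, $D_i(t_{i+1})=0$ and $T_i\varphi_i=r(B_i+D_i)$.

Differentiating (3) gives $G'=iG/t+iD_i/t^2$. Also $B_i'=G+i(B_i+D_i)/t$. Therefore
$$H'=\frac{i\,rD_i}{t^2},\qquad rB_i=tH-t_iH_i\qquad\text{on }I_i. \tag{12}$$
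Set $k_i=T_i\varphi_i(t_{i+1})$. Then $k_i=t_{i+1}H_{i+1}-t_iH_i$ for $i\ge2$, and (3) gives $k_1=t_2H_2$. Finally,
$$T_m\mu_m=k_m,\qquad T_{i-1}\mu_{i-1}=k_{i-1}-\Theta_i,\qquad\text{where }\Theta_i=\frac i{t_i}\int_{t_i}^1T_i\varphi_i\,dt. \tag{13}$$

We prove the following statements for $i=m,m-1,\dots,2$.

- **(a)** On $I_i$ we have $D_i\ge0$ and $H\ge0.88$. If $i\ge3$, then $H\ge0.926$ on $I_i$ and $r(t_i)D_i(t_i)\le2.3\,\delta_i$.
- **(b)** If $i\ge3$, then $\Theta_i\le(z_i+1.6h_i)\delta_iH_i$. If $i=2$, then $\Theta_2\le3\delta_2$.
- **(c)** $\mu_i\ge0$.

Assume them for all larger indices. Then $A_{i+1}$ is non-decreasing, $\varphi_i$ is non-increasing, and $A_\ell\ge0$ for $\ell>i$.

**Proof of (a).** Let $J$ be the maximal subinterval of $I_i$ that ends at $t_{i+1}$ and on which $H\ge0$. On $J$, the function $V$ is non-increasing, so $D_i\ge0$. By (12), $H\le1$ on $J$ and at all later times.

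Fix $t\in J$, and put $d=t_{i+1}-t$, $\vartheta=d/\delta_i$ and $\sigma=d/t_{i+1}$. Let $Z$ be the state at time $t_{i+1}$ of a Yule process started from $i+1$ at time $t$. Then
$$D_i(t)=\big[V(t)-V(t_{i+1})\big]+\mathbb E\big[V(t_{i+1})-A_Z(t_{i+1})\big].$$
We bound each contribution after multiplying by $r(t)$. Since $h_i\le0.27$, the first bracket contributes at most
$$\int_t^{t_{i+1}}(s/t)^i\,ds\le d\,\frac{e^{h_i\vartheta}-1}{h_i\vartheta}\le d\,(1+0.149\,\vartheta).$$

The expectation vanishes if $i=m$, so suppose $i<m$. The event $Z=i+1$ contributes nothing, by (4). The event $Z=i+2$ has probability $(i+1)\sigma(1-\sigma)^{i+1}$. Since $r(t)=r(t_{i+1})(1-\sigma)^{-i}$, statement (a) for $i+1$ bounds its contribution by $2.3\,h_{i+1}d\le0.621\,d$.

For the remaining event, write $j=i+1$. We have $r(s)\ge s^{-j}/4$ for $s\ge t_j$, and $t_j^{\,j}\le1/(1+z_j)$. By convexity of $s^j$,
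$$\frac j{t_j}V(t_j)\le\frac{4j}{t_j}\int_{t_j}^1s^j\,ds\le2z_j\Big(1+\frac1{1+z_j}\Big)\le2.47 .$$
Moreover $\mathbb P(Z\ge i+3)\le\binom{i+2}2\sigma^2$ and $r(t)\le1$. So this event contributes at most
$$1.235\,(i+2)\sigma d=1.235\,\frac{(i+2)h_i}{i+h_i}\,\vartheta d.$$
This is at most $0.511\,\vartheta d$ for $i\ge3$, and at most $0.59\,\vartheta d$ for $i=2$.

For $i\ge3$, we conclude that
$$rD_i\le d\,(1.621+0.66\,\vartheta)\le2.3\,d,\qquad\int_JrD_i\,dt\le1.031\,\delta_i^2. \tag{14}$$
For $i=2$, the integral is at most $1.06\,\delta_2^2$.

By (12), the total increase of $H$ over the intervals with index at least $3$ treated so far, including $J$ if $i\ge3$, is at most
$$1.031\sum_{j\ge3}\frac{h_j\delta_j}{t_j}\le1.031\cdot0.27\cdot\frac{0.79}3<0.074.$$
When $i=2$, there is a further increase of at most $1.06\,h_2^2/2<0.04$. Thus $H$ obeys the stated lower bounds on $J$. By continuity $J=I_i$, which proves (a).

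**Proof of (b).** Let $i\ge3$. Using (12), (14) and $t_{i+1}/t_i\le1.09$, we get
$$rB_i(t)\le(t-t_i)H_i+1.124\,h_i\delta_i\qquad\text{on }I_i.$$
At $t=t_{i+1}$ this bounds $k_i$. Since $\varphi_i$ is non-increasing,
$$\Theta_i\le\frac i{t_i}\Big[(1-t_{i+1})k_i+\int_{I_i}r(B_i+D_i)\,dt\Big]\le\delta_i\Big[\Big(z_i-\frac{h_i}2\Big)H_i+(1.124\,z_i+1.031)h_i\Big].$$
The claim follows because $(1.124\cdot0.79+1.031)/0.926-1/2<1.6$.

For $i=2$, the same calculation applies with $1.21$ and $1.06$ in place of $1.124$ and $1.031$. As $z_2\le2$ and $H\le1$, it gives $\Theta_2\le3\delta_2$.

**Proof of (c).** By (a) and (12), $H$ is non-decreasing on $I_i$. Hence $k_i\ge\delta_iH_{i+1}>0$, which gives $\mu_m>0$ when $i=m$. For $i<m$, statement (b) for $i+1$ and (2) give $\Theta_{i+1}\le\delta_iH_{i+1}$. Then $\mu_i\ge0$ by (13).

This completes the induction. For the last coefficient, $\Theta_2\le3\delta_2\le0.405\,t_2<k_1$, so $\mu_1>0$. Finally, $B_i\ge0$ by (12). ∎

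### A.2. Proof of Lemma 3

Let $f_k(t)=\sum_{\ell\le k}\pi_\ell(t)/t$. Differentiating (1) gives
$$tf_k'+k(f_k-f_{k-1})=r\min\{k,L\}.$$
The functions $1-(1-t_1/t)^k$ solve the corresponding homogeneous system. Put $\lambda(t)=\ln(t/t_1)\in[0,1)$ and
$$e_k=1-(1-t_1/t)^k-f_k-r(1-\lambda^k),\qquad e_0=0.$$
Then $e_k(t_1)=0$ and
$$te_k'+k(e_k-e_{k-1})=r\big[L(1-\lambda^k)+k\lambda^k-\min\{k,L\}\big]\ge0.$$
By induction on $k$, the function $t^ke_k$ is non-decreasing, so $e_k(1)\ge0$. The claim follows since $r(1)(1-\lambda(1)^k)>0$. ∎

## Appendix B. Proofs of Section 4

### B.1. Proof of Lemma 5

We first check the statement at time $t_2$. With $\beta=t_2-\varepsilon\ge0$, equation (5) gives
$$C_\ell(t_2)=p\delta_1\big(\beta^{\ell-1}-\delta_1^{\ell-1}/\ell\big). \tag{15}$$
Since $U(t_2)>0$, some term is positive, so $\beta>0$. The sequence $\ell(\beta/\delta_1)^{\ell-1}$ is strictly log-concave and equals $1$ at $\ell=1$. This gives $C_2(t_2)>0$ and the sign pattern in part 1. The sequence $1-(\delta_1/\beta)^{\ell-1}/\ell$ is concave, which gives part 2. If $p\ge1/2$, then $\beta\ge\delta_1$, so this sequence is also increasing. This gives part 3.

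Now assume the statement at $t_i$ and let $t$ run over $I_i$.

*Part 1.* For $\ell>i$, equation (6) says that $C_\ell$ is non-increasing while $C_{\ell-1}\le0$, and strictly increasing while $C_{\ell-1}>0$. Also $C_i>0$ before $t_{i+1}$. By induction on $\ell$, a positive $C_\ell$ stays positive. If $C_\ell(t)\le0$, then $C_\ell\le0$ on $[t_i,t]$, and so $C_{\ell+1}(t)\le C_{\ell+1}(t_i)<0$.

*Part 2.* Let $Q_\ell=C_\ell^2-C_{\ell-1}C_{\ell+1}$. Only times at which $C_{\ell+1}>0$ need attention. They form an interval, at whose left end $Q_\ell\ge0$ and $C_\ell>0$. On this interval,
$$Q_\ell'=(\ell-2)C_{\ell-1}C_\ell-C_{\ell-1}'C_{\ell+1}.$$
For $\ell=i+1$ this is non-negative, since $C_i'<0$. For larger $\ell$, the inductive hypothesis $Q_{\ell-1}\ge0$ gives $Q_\ell'\ge(\ell-2)(C_{\ell-1}/C_\ell)Q_\ell$. In either case $Q_\ell$ stays non-negative.

*Part 3.* By (6) and part 2, $(C_{\ell+1}/C_\ell)'\ge1$ for $\ell\ge i$. So the inequality $C_{\ell+1}\ge(t-\varepsilon)C_\ell$ is preserved.

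Finally, suppose $t_{i+1}<1$ and $U(t_{i+1})>0$. Then $C_i(t_{i+1})=0$, so $k\ge i+1$ at that time. This starts the next step of the induction. ∎

### B.2. Proof of Lemma 6

Summing (1) over $\ell$ gives $\sum_\ell\pi_\ell(t)=t(1-r(t))$. Hence
$$r(t)=1-a+\frac1t\sum_\ell v_\ell(t). \tag{16}$$
If $p\ge1/2$, Lemma 5(3) gives $v_{i+j}\ge(1-\varepsilon/t)^jU$. Together with (8), this proves the first bound.

Let $p<1/2$ and $\omega=1-p/\varepsilon$. Since $t_2\ge\varepsilon$, equation (5) gives $c_\ell(\varepsilon)=-p\omega^\ell/\ell$ for $\ell\ge2$. Place mass $p\omega^\ell/\ell$ on each state $\ell\ge2$ at time $\varepsilon$, and let $\nu_\ell(t)$ be its evolution under the Yule process.

We claim that $c_\ell+\nu_\ell\ge0$ for $t\ge\varepsilon$. For $\ell\le L(t)$ this holds because $c_\ell\ge0$. For larger $\ell$, the function $t^\ell(c_\ell+\nu_\ell)$ starts at zero and is non-decreasing, by (6) and induction on $\ell$.

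The total mass of $\nu$ is at least $p\omega^2/2$, and $\sum_\ell\ell\nu_\ell(t)=t\omega^2$. Therefore
$$\sum_\ell v_\ell=iU+\sum_{\ell>i}(\ell-i)c_\ell\ge iU-\sum_{\ell\ge2}(\ell-2)\nu_\ell\ge iU-(t-p)\omega^2\ge iU-t\varepsilon\omega^2.$$
By (16), it remains to check that $1-\bar a-\varepsilon\omega^2\ge0.3$. This is equivalent to
$$p\ln(1/p)+(1-2p)^2\le0.7(1-p).$$
The left side is convex on $[1/e,1/2]$, and the inequality holds at both endpoints. ∎

### B.3. Proof of Lemma 7

The length is at least $2$, as observed in the proof of Theorem 4. Also $t_2\ge\max\{p,\varepsilon\}\ge1/2$, and Lemma 6 gives $r(1)\ge1/4$.

Fix $i\ge2$ with $t_i<1$. We abbreviate
$$t=t_i,\quad r=r(t_i),\quad U=U(t_i),\quad z=z_i,\quad h=h_i,\quad x=\varepsilon/t,\quad\rho=1-x.$$
By (7), $\delta_i\le c_i(t)/r$.

**Step 1: consecutive spacings.** We show that, for $i\ge3$,
$$\frac{\delta_i}{\delta_{i-1}}\le1-x+\frac23\ln\frac1r. \tag{17}$$
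For $2\le j<i$, let $R_j=C_{j+1}(t_j)/C_j(t_j)$. Lemma 5 gives $C_{j+2}(t_j)\le(R_j^+)^2C_j(t_j)$. Integrating (6) over $I_j$,
$$\frac{C_{j+1}(t_{j+1})}{C_j(t_j)}=R_j+\frac{j\delta_j}2>0,\qquad
\frac{C_{j+2}(t_{j+1})}{C_j(t_j)}\le(R_j^+)^2+(j+1)\Big(R_j\delta_j+\frac{j\delta_j^2}3\Big).$$
The last expression is at most $\big(R_j^++\frac23(j+1)\delta_j\big)\big(R_j+j\delta_j/2\big)$. To see this, expand the product; when $R_j\ge0$, use $j/2\ge(j+1)/3$. Hence
$$R_{j+1}^+\le R_j^++\tfrac23(j+1)\delta_j.$$
By (15), $R_2=(\beta^2-\delta_1^2/3)/(\beta-\delta_1/2)\le\beta+\delta_1/2$. Consequently,
$$\frac{t\,\delta_i}{\delta_{i-1}}\le R_{i-1}+\frac{(i-1)\delta_{i-1}}2\le t-\varepsilon+\frac23\sum_{j<i}j\delta_j .$$
Since $\sum_{j<i}j\delta_j\le t\int_p^tL(s)\,ds/s=t\ln(1/r)$, we obtain (17).

For $i=2$, equation (15) gives
$$h_2\le\delta_1(2\beta-\delta_1)/t_2^2\le\rho^2. \tag{18}$$
In particular, $h_2\le1/4$ whenever $x\ge1/2$.

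**Step 2: the case $p<1/2$.** Here $x\ge1/2$, so (18) handles $i=2$. Let $i\ge3$, and note that $a\le\bar a<0.7$.

By (10), $c_\ell(t)\le(1-1/\ell)\,a\varepsilon x\rho^{\ell-1}$. The geometric weights $x\rho^{\ell-i}$, for $\ell\ge i$, have mean $i-1+1/x\le i+1$. Jensen's inequality gives
$$\frac{iU}t\le a\,\frac{i^2}{i+1}\,x\rho^{i-1}\le0.7\cdot\frac9{32}<0.2.$$
The bound on $c_i$ also gives $h\le a(i-1)x^2\rho^{i-1}/r\le0.7/(8r)$.

By Lemma 6, $r(1)\ge0.3$, so $r(s)\ge0.3\,s^{-i}$ for $s\ge t$. Since $U=\int_t^1r(s)\,ds$, this yields
$$iU/t\ge0.3\,(z+z^2/2),\qquad\text{and hence}\qquad r\ge0.3\,(1+z+z^2/2).$$
The first inequality implies $z\le0.53$. As $h\le z$, the second implies $h(1+h)\le0.7/2.4$, so $h\le0.24$.

If $z\le0.35$, then (17) and $r\ge0.3$ give
$$(z+1.6h)\,\delta_i/\delta_{i-1}\le0.734\cdot1.303<1.$$
If $z\ge0.35$, then $r\ge0.423$, and the same quantity is at most $0.914\cdot1.074<1$.

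**Step 3: the case $p\ge1/2$.** Put
$$\Gamma=i-1+1/x,\qquad\lambda=i/\Gamma,\qquad u=4\Gamma U/t,\qquad S=(ix+\rho)\rho^{i-1}\le1 .$$
Lemma 5(3) gives $c_i\le xU$. Together with Lemma 6 and (8), this shows that
$$r\ge\frac{1+u}4,\qquad h\le\frac{x\lambda u}{1+u},\qquad u\le3S\le3. \tag{19}$$
If $i=2$ and $x<1/2$, then $\lambda\le2/3$ and so $h\le1/4$. With (18), this handles $i=2$. From now on $i\ge3$.

*Bound on $\lambda$.* Let $q=ix/\rho$, so that $1-\lambda=1/(1+q)$. Then
$$S=\frac{1+q}{(1+q/i)^i}\le\frac{1+q}{(1+q/3)^3}\le\frac2{1+q}.$$
The last inequality is equivalent to $(q-3)^2(2q+3)\ge0$. Hence
$$\lambda\le1-u/6. \tag{20}$$

*Bound on $h$.* By (20), $\lambda u/(1+u)\le(\sqrt7-1)^2/6<0.452$. So $h\le0.27$ if $x\le0.59$.

For $x\ge0.59$, use $u/(1+u)\le\sqrt u/2$ in (19) to get $4h^2\le3\lambda\, i\,x^3\rho^{i-1}$. For $i=3$, the right side equals $27x^4\rho^2/(1+2x)\le27(4/27)^2/2.18<0.28$. For $i\ge4$, it is at most $12x^3\rho^3\le3/16$. In both cases $h\le0.27$.

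*Bound on $z$.* For $s\ge t$, Lemma 6 gives $-U'(s)\ge1/4+\Gamma U(s)/s$. Integrating backwards from $U(1)=0$, and using $\Gamma\ge3$,
$$u\ge\int_0^{z/\lambda}(1+s/\Gamma)^\Gamma\,ds\ge\int_0^{z/\lambda}(1+s+s^2/3)\,ds .$$
Define $b\in[0,3/2]$ by $u=b+b^2/2+b^3/9$. Then $z\le\lambda b$. As $u$ is convex in $b$, its tangent at $b=1.3$ and (20) give $\lambda\le1.223-0.477\,b$. Therefore $z\le0.79$.

*The last condition in (2).* The function $\ln(1+u)$ is concave in $b$, as direct differentiation shows. Hence so is $u/(1+u)$. We use, in this order, the tangent to $u$ at $b=1$, the chord of $\ln(1+u)$ on $[0,3/2]$, and the tangent to $u/(1+u)$ at $b=1$:
$$\lambda\le\tfrac7{18}(2.881-b),\qquad1+\tfrac23\ln\tfrac4{1+u}\le0.616\,(3.125-b),\qquad\tfrac{1.6u}{1+u}\le0.44+0.55\,b .$$
Let $\psi=1+0.55x$. By (17), (19) and the AM–GM inequality,
$$\begin{aligned}
(z+1.6h)\frac{\delta_i}{\delta_{i-1}}
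&\le\tfrac7{18}\cdot0.616\,\psi\,(2.881-b)(3.125-1.62x-b)\Big(b+\frac{0.44x}\psi\Big)\\
&\le0.0355\,\psi\Big(3.003-0.81x+\frac{0.44x}\psi\Big)^3 .
\end{aligned}$$
For $x\in[0,1]$ we have $\psi^{1/3}\le1+0.55x/3$ and $\psi^{-2/3}\le1-x/4$. So the last expression is at most
$$0.0355\,(3.003+0.181x-0.258x^2)^3\le0.0355\cdot3.035^3<1 .$$
This completes the proof. ∎

### B.4. Proof of Theorem 8

Let $p\ge1/2$ and $a=\alpha(p)$. We parametrize time by $y=U/(a\varepsilon)$, which decreases from $1$ to $0$, and write $q=\ln(1/y)$. Since $U'=-r$ and $r'=-Lr/t$,
$$\int_0^1\frac{a\,dy}r=1,\qquad\frac{dr}{dy}=\frac{a\varepsilon L}t. \tag{21}$$
Let $\theta=\varepsilon/\ln(1/p)=1-\varepsilon/2+O(\varepsilon^2)$. We compare $r$ with
$$\bar r(y)=1-a+ay(1+\theta q).$$

*Upper bound.* Let $x=\varepsilon/t$ and $\rho=1-x$. All $c_\ell$ are non-negative, by Lemma 5 and, on $I_1$, by (5) and (6). Hence $v_\ell\le a\varepsilon\min\{y,\rho^{\ell-1}\}$. Moreover,
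$$x\sum_{j\ge0}\min\{y,\rho^j\}\le y\Big(1+\frac{xq}{\ln(1/\rho)}\Big).$$
Indeed, the two sides agree when $y$ is a power of $\rho$. Between consecutive powers, the left side is linear and the right side is concave.

Since $x\ge\varepsilon$, we have $x/\ln(1/\rho)\le\theta$. Now (16) gives $r\le\bar r$, and (21) gives $a\le\hat\alpha(\theta)$.

*Lower bound.* All implied constants below are absolute. Let $y_i=y(t_i)$ and $\lambda_i=-\ln(1-\varepsilon/t_{i+1})$. By (8), $y_i\le e^{-(i-1)\lambda_i}$ and $y_{i+1}\le e^{-i\lambda_i}$.

Thus the average $\bar q_i$ of $q$ over $[y_{i+1},y_i]$ is at least its average over $[e^{-i\lambda_i},e^{-(i-1)\lambda_i}]$. That is,
$$\bar q_i\ge(i-1)\lambda_i+1-\frac{\lambda_i}{e^{\lambda_i}-1}=\Big(i-\frac12\Big)\lambda_i-O(\varepsilon^2).$$
Also $\delta_i\le\varepsilon U(t_i)/(t_i\,r(t_i))=O(\varepsilon^2)$. Hence, for $t\in I_i$,
$$\frac{\varepsilon i}t\le\theta\bar q_i+1-\theta+O\big(\varepsilon^2(1+\bar q_i)\big).$$
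We have $d\bar r/dy=a(\theta q+1-\theta)$, and $r=\bar r=1$ at $y=1$. Summing over the intervals and using $\int_0^1q\,dy=1$ gives $r\ge\bar r-O(\varepsilon^2)$ at every threshold.

Inside $I_i$ we have $i-1\le q/\lambda_i$, so $d(r-\bar r)/dy\le O(\varepsilon(1+q))$. Also $y_i-y_{i+1}=O(\varepsilon y_i)$, and $y(1+q)\le1$. The additional error within one interval is therefore $O(\varepsilon^2)$.

*Conclusion.* We have shown that $r=\bar r+O(\varepsilon^2)$ uniformly. By (21), the integral in (11) equals $1+O(\varepsilon^2)$. Its derivative in $a$ is bounded away from zero for $a\in[1/4,3/4]$, so $a=\hat\alpha(\theta)+O(\varepsilon^2)$. Implicit differentiation of (11) gives $\hat\alpha'(1)=2\kappa$, and the expansion follows. ∎

### B.5. Proof of Theorem 9

We may assume $n\ge2$. The game is finite, so by the minimax theorem it suffices to prove the guarantee when $Y$ is known.

Let $W_s$ be the optimal reward when exactly $s$ items are sampled, with $W_N=0$. Let $M_s$ be the conditional expected value of the first item, given the relative order of the first $s$ items. This is a martingale. By symmetry, the conditional expected value of the $s$-th item has the same law as $M_s$. Backward induction gives
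$$W_{s-1}-W_s=\mathbb E(M_s-W_s)^+ .$$
The right side is non-decreasing in $s$, by Jensen's inequality and because $W_s$ is non-increasing. So $W$ is concave. Comparing with independent sampling,
$$W_{pN}\ge\mathbb E\,W_{\mathrm{Bin}(N,p)}\ge\alpha(p)\sum_jY_j\,\varepsilon p^{j-1}.$$

Under dependent sampling, only an item $j\le pN+1$ can be the best online item. This happens with probability
$$\varepsilon p^{j-1}\prod_{s=1}^{j-1}\Big(1+\frac{1-\varepsilon s}{p(N-s)}\Big).$$
Each factor is at most $N/(N-1)$, and exceeds $1$ only if $s<N/n$. By Bernoulli's inequality, the product is at most $(1-1/N)^{-N/n}\le(1-1/n)^{-1}$. Hence $W_{pN}$ is at least $(1-1/n)\alpha(p)$ times the benchmark. ∎
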